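\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Kibble-Zurek Law and Its Logarithmic Correction across the Topological Transition of a Disordered Chern Band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Chern band driven through its topological transition in a time $\tau$ retains an excitation density proportional to $1/\tau$.
This Kibble-Zurek (KZ) law has been observed with ultracold atoms. Its derivation relies on momentum conservation, and the evidence for it in disordered bands is numerical.
We prove that the law, including its amplitude, survives on-site disorder of strength $W$ for quench times up to $e^{c/W}$, and we determine its leading correction.
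The logarithms generated by a random potential or a random detuning cancel in the excitation density.
Random spin-flip terms leave a relative correction $g\ln\tau$ with an explicit coefficient, which moves the apparent exponent from $-1$ to $-1+g$.
\end{abstract}

\maketitle

The Kibble-Zurek (KZ) mechanism \cite{KZ} relates the defects left by a slow passage through a critical point to the equilibrium critical exponents.
A Chern transition has no local order parameter, but its gap closes, and particles promoted to the upper band play the role of defects.
Yuan \textit{et al.} \cite{Yuan} measured their density in a two-dimensional optical Raman lattice. They found $n_{\rm exc}\propto\tau^{\alpha}$, with $\alpha=-1.05\pm0.20$ and $-1.00\pm0.14$ at two lattice depths, and explained this by one Landau-Zener (LZ) transition at each quasimomentum.

It is natural to ask what remains of this law without translation symmetry.
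Earlier theory falls into two groups.
The first treats clean bands, where the LZ formula gives both the exponent and the amplitude \cite{clean}.
The second treats disordered bands numerically.
Ul\v{c}akar, Mravlje and Rejec observed the KZ length under a weak random mass and gave a heuristic LZ argument for it \cite{UMR}.
Du and Liu fitted $\alpha\approx-1.02$ in a disordered Haldane model \cite{DuLiu}.
Ramps through a strongly disordered transition, in contrast, give an excitation density that does not follow KZ scaling \cite{strong}.
We know of no proof of the law in a disordered Chern band, and no calculation of its correction.
There are two obstacles:
i) disorder is marginal at a Dirac point \cite{LFSG} and also displaces the transition \cite{Groth}, so it acts on all scales between the lattice spacing and the freeze-out length;
ii) a slow quench lasts much longer than the scattering time, so time-dependent perturbation theory gives no control.

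Here, we prove the KZ law for quench times that are exponentially long in the inverse disorder strength, and we obtain its leading correction.
The proof expresses the excitation density through equilibrium Green functions at imaginary frequency, which can be controlled on all the relevant scales.

We start from the quantum anomalous Hall model of Ref.~\cite{Yuan},
\begin{align}
\mathcal H(\mathbf q)&=2t_{\rm so}(\sin q_y\,\sigma_x+\sin q_x\,\sigma_y)\nonumber\\
&\quad+[\delta/2-2t_0(\cos q_x+\cos q_y)]\sigma_z ,
\end{align}
with $t_0,t_{\rm so}>0$ and with $\hbar$ and the lattice constant set to one.
Its gap closes at $\mathbf q=(\pi,\pi)$ when the detuning is $\delta_c=-8t_0$.
At each site $x\in\mathbb Z^2$ we add a Hermitian $2\times2$ matrix $V_x$.
These matrices are independent and identically distributed, with $\E V_x=0$ and $\|V_x\|\le W$.
Their law is assumed invariant under $V_{\uparrow\downarrow}\to iV_{\uparrow\downarrow}$, which preserves the fourfold rotation symmetry on average.
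It is otherwise arbitrary.
The diagonal entries describe a random potential and a random detuning, and $V_{\uparrow\downarrow}$ is a random spin flip.

The quench has three steps.
(1) The lower band of $\mathcal H+V$ is filled at a detuning $\delta_i<\delta_c$.
(2) The detuning is ramped linearly, in a time $\tau$, to a value $\delta_f\in(\delta_c,0)$.
(3) The particles in the upper band are counted.
For small $W$ both endpoints are gapped. With $P_i,P_f$ their lower-band projectors and $U$ the propagator, the excitation density is
\begin{equation}
n_{\rm exc}(\tau)=\E\,\Tr\,\langle0|(1-P_f)UP_iU^\dagger|0\rangle ,
\label{eq:n}
\end{equation}
where the trace is over spin.
By the ergodic theorem, this is the number of excitations per site in almost every infinite sample.

\textit{Theorem.} There are constants $c,C>0$, depending only on $t_0,t_{\rm so},\delta_i,\delta_f$, such that for $2\le\tau\le e^{c/W}$
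\begin{equation}
\Big|\frac{\tau n_{\rm exc}}{A}-1-g\ln\tau\Big|\le C\big[W^2(\ln\tau)^{2/3}+\tau^{-1/2}\big],
\label{eq:main}
\end{equation}
where
\begin{equation}
A=\frac{\delta_f-\delta_i}{32\pi^2t_{\rm so}^2},\qquad
g=\frac{\E|V_{\uparrow\downarrow}|^2}{8\pi t_{\rm so}^2}.
\end{equation}

The proof is given in the Supplemental Material below.
Equation~(\ref{eq:main}) has three consequences.
First, $n_{\rm exc}=(A/\tau)[1+O(W+\tau^{-1/2})]$ throughout the window. The clean law therefore holds as $\tau\to\infty$ even if the disorder decreases only as $c/\ln\tau$, while the freeze-out energy decreases as $\tau^{-1/2}$.
Second, diagonal disorder has $g=0$. The correction of order $W^2\ln\tau$ that one expects from a marginal perturbation is absent for the types of disorder simulated in Refs.~\cite{UMR,DuLiu}.
Third, for $W^{-8}\le\tau\le e^{c/W}$ the slope on log-log axes between the quench times $\sqrt\tau$ and $\tau$ is
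\begin{equation}
\alpha=-1+g+O\big(W^2(\ln\tau)^{-1/3}\big).
\end{equation}
Spin-flip disorder thus shifts the fitted exponent continuously, although the Chern number still changes by one. This bears on the question, raised in Ref.~\cite{Yuan}, of how far that change fixes the scaling.

The cancellation can be understood in the LZ framework.
A clean cone with velocity $v$, whose mass is swept at the rate $\kappa$, gives $n_{\rm exc}=\kappa/(4\pi^2v^2)$.
We show that, to the accuracy of Eq.~(\ref{eq:main}), the disordered band behaves as a clean one with
\begin{align}
\kappa_e&=\kappa\big[1-I\,\E(V_{\uparrow\uparrow}^2+V_{\downarrow\downarrow}^2)\big],\nonumber\\
v_e^2&=v^2\big[1-I\,\E(V_{\uparrow\uparrow}^2+V_{\downarrow\downarrow}^2+2|V_{\uparrow\downarrow}|^2)\big],
\label{eq:ren}
\end{align}
where $v=2t_{\rm so}$ and $I=\ln\tau/(4\pi v^2)+O(1)$.
These are the familiar one-loop renormalizations of disordered Dirac fermions \cite{LFSG}, stopped at the freeze-out scale.
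Diagonal disorder reduces $\kappa$ and $v^2$ by the same factor and drops out of their ratio.
A random spin flip acts on the cone as a random vector potential, for which field theory predicts the dynamical exponent $z=1+g$ to this order \cite{LFSG}. Our result agrees with the corresponding KZ estimate $\tau^{-1/z}$.

In summary, the KZ law of a Chern band is stable under weak disorder over an exponentially long range of quench times, and only spin-flip disorder contributes to its leading logarithm.
The theorem concerns noninteracting particles, and its constants are not optimized.
It does not cover $\tau\to\infty$ at fixed $W$.
One-loop scaling suggests that the weak-coupling regime extends to $\ln\tau\sim W^{-2}$. Reaching that scale, and connecting it to the strongly disordered regime of Ref.~\cite{strong}, remain open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
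\begin{center}\textbf{\large Supplemental Material}\end{center}

Sections II and III estimate the disordered Green function.
They are in the spirit of the self-energy expansions of Ref.~\cite{Bourgain} and the concentration method of Ref.~\cite{BDH}, although no result of those works is used.
Section IV compares the Green function with that of a clean effective band.
Sections V and VI transfer the comparison to the quench, and Sec.~VII evaluates the result.

\section*{I. Conventions}

Put
\[
\sigma=\sigma_z,\quad v=2t_{\rm so},\quad \kappa=\frac{\delta_f-\delta_i}{2\tau},\quad\lambda=\sqrt\kappa,\quad L=\lceil\tau^2\rceil,\quad \ell=\ln L,\quad \epsilon=W\sqrt\ell,\quad I=\frac{\ln(1/\lambda)}{2\pi v^2}.
\]
The theorem is trivial for bounded $\tau$, so we take $\tau$ large.
Since $W$ is only an upper bound, we may assume $W\ge1/\tau$.
By hypothesis $W\ell$ is as small as we wish. In particular $\epsilon^2\le W$.
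Only finitely many moments are used below. We choose an integer $N$ large compared with them, and then choose $c$.
The symbol $\doteq$ means equality up to $O(L^{10-N})$. Such errors are negligible in every estimate that follows.

We work on the torus of side $L$.
This changes Eq.~(\ref{eq:n}) by an amount exponentially small in $L$. Indeed, to that accuracy the gapped projectors are polynomials of degree at most $L/10$ in the Hamiltonian, and the Dyson series of $U$ can be cut at the same order.
With momentum measured from $(\pi,\pi)$, the Hamiltonian is $H_c+V+\frac12(\delta-\delta_c)\sigma$, where
\[
H_c(k)=-v(\sin k_y\,\sigma_x+\sin k_x\,\sigma_y)-2t_0(2-\cos k_x-\cos k_y)\sigma .
\]
We write $\cT[X]=\E[V_0XV_0]$ for a $2\times2$ matrix $X$. By the symmetry of the law, $\cT$ preserves diagonal matrices.

Fix a compact interval in $(-\infty,4t_0)$ whose interior contains all values of $(\delta-\delta_c)/2$ on the ramp.
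Let $\mathcal D$ consist of the matrices $Y=m\sigma-i\eta$ with $\operatorname{Re}m$ in this interval, $|\operatorname{Im}m|\le\lambda/2$, and $\eta$ real with $\lambda\le|\eta|\le1$. Set
\[
r=|m|+|\eta|,\qquad \br x=1+|x|,\qquad \omega(x)=(1+r|x|)^{-2},\qquad w(x)=\omega(x)/\br x .
\]
The clean Green function $G^0=G^0_Y=(H_c+Y)^{-1}$ obeys $|\partial_k^jG^0(k)|\le C_j(r+|k|)^{-1-j}$.
In a smooth dyadic decomposition, momenta of size $s\gtrsim r$ contribute at most $Cs(1+s|x|)^{-5}$ to its kernel, and an extra factor $s$ to the lattice gradient. Summing over $s$ gives
\begin{equation}
|G^0(x)|\le K_0w(x),\qquad |\nabla G^0(x)|\le Cw(x)/\br x .
\label{eq:G0}
\end{equation}
We put $K=8K_0$.
Splitting sums at distance $|x|/2$ and using $\omega(u)\omega(x-u)\le\omega(x)$, one finds
\begin{equation}
w*w\le\frac Cr\,w,\qquad w^2*w^2\le C\ell w^2,\qquad \frac{w}{\br\cdot}*w\le C\ell w,\qquad \br\cdot^{-2}*\br\cdot^{-2}\le C\ell\br\cdot^{-2}.
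\label{eq:conv}
\end{equation}

\section*{II. Self-energy}

Let $Z$ be a diagonal matrix with $|Z|\le C$ and $\pm\operatorname{Im}Z\ge\lambda/2$. Put $G_Z=(H_c+V+Z)^{-1}$ and $\bar G_Z=\E G_Z$, so that $\|G_Z\|\le2/\lambda$.
A disorder configuration is \emph{$K$-good} for $(Z,r)$ if $|G_Z(x,y)|\le Kw(x-y)$ for all $x,y$.
The pair $(Z,r)$ is \emph{regular} if this event has probability at least $1-L^{-N}$.

\medskip
\textbf{Lemma 1.} \textit{If $(Z,r)$ is regular, there is a convolution operator $\Sigma$ with}
\begin{equation}
(H_c+Z+\Sigma)\bar G_Z\doteq1,\qquad |\Sigma(0)|\le CW^2,\qquad |\Sigma(x)|\le CW^4\omega(x)\br x^{-3}\quad(x\ne0).
\label{eq:dyson}
\end{equation}
\textit{Moreover $\sum_x\Sigma(x)\doteq s(Z)$, where $s(Z)=[\sum_x\bar G_Z(x,0)]^{-1}-Z$ is diagonal and $s(Z^\dagger)=s(Z)^\dagger$. For two regular pairs, up to a negligible error,}
\begin{equation}
|s(Z)-s(Z')|\le\vartheta|Z-Z'|,\qquad \vartheta=C\epsilon^2 .
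\label{eq:lip}
\end{equation}

\textit{Proof. The expansion.}
Let $\hat G$ equal $G_Z$ on $K$-good configurations and zero otherwise.
Order the sites. For a configuration $\xi$ and a fresh independent copy $\xi'$, let $\xi^{<u}$ and $\xi^{\le u}$ be obtained by taking the indicated sites from $\xi'$.
If $F$ depends on $\xi$ and on other independent variables, let $F^u$ be $F$ with $\xi_u$ replaced by $\xi_u'$.
Telescoping $\hat G(\xi)-\hat G(\xi')$ and exchanging $\xi_u$ with $\xi_u'$ gives the covariance identity of Ref.~\cite{Chatterjee},
\begin{equation}
\E[F\hat G(\xi)]=\E F\;\E\hat G+\frac12\sum_u\E\big\{(F-F^u)[\hat G(\xi^{<u})-\hat G(\xi^{\le u})]\big\}.
\label{eq:cov}
\end{equation}
We start from $(H_c+Z)\bar G_Z+\E[VG_Z]=1$ and apply Eq.~(\ref{eq:cov}) repeatedly to $\E[F\hat G(z,y)]$, beginning with $F=V_x$ and $z=x$.

At every stage, $F$ is an ordered product along a walk from $x$ to $z$.
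Each visit to a vertex carries a disorder matrix at that site, or a difference of two, of norm at most $2W$.
Each edge carries an entry of $\hat G$, evaluated on a configuration that selects one of the independent copies at each site. Every such configuration has the law of $V$.
Expand $F-F^u$ one factor at a time, and use $G(\xi)-G(\tilde\xi)=G(\xi)(\tilde\xi-\xi)G(\tilde\xi)$ for every difference of Green functions. Two moves result:
\begin{itemize}
\item[(a)] an edge is subdivided by a new summation vertex $u$, and the walk is extended from $z$ to $u$;
\item[(b)] a vertex factor is resampled, and the walk is extended from $z$ to that existing vertex.
\end{itemize}
The first move is of type (b).
After $j$ moves, a walk with $n$ vertices has $j+n-1\le2j$ edges and $j+n$ vertex factors. Different vertices may occupy the same site.
There are at most $4j+1$ choices for the next move, and hence at most $4^jj!$ patterns of order $j$.

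\textit{The size of a pattern.}
Close the walk with an auxiliary edge from $z$ to $x$.
Every cut of the resulting multigraph contains at least four edges. This follows by induction: both moves replace edges by paths, which cannot reduce a cut separating old vertices, and a new vertex has degree four.
Every partition into $b\ge2$ classes is therefore crossed by at least $2b$ edges.
The theorem of Tutte and Nash-Williams \cite{trees} states that a multigraph has two edge-disjoint spanning trees if every partition into $b$ classes is crossed by at least $2(b-1)$ edges.
So two such trees $T_1,T_2$ remain after we delete the auxiliary edge and any one further edge $e_0$.
Writing $\br e$ for one plus the length of an edge, we get
\[
\prod_{e\ne e_0}\br e^{-1}\le\frac12\prod_{e\in T_1}\br e^{-2}+\frac12\prod_{e\in T_2}\br e^{-2}.
\]
With $x$ fixed, the right side sums to at most $(C\ell)^{n-1}$.
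With $x$ and $z\ne x$ fixed, it sums to at most $(C\ell)^{n-2}\br{x-z}^{-2}$, by removing leaves and then using Eq.~(\ref{eq:conv}).
In the second case take $e_0$ to be the longest edge. There are at most $2j$ choices for it, and $\br{e_0}\ge\br{x-z}/(2j)$.
The factors $\omega$ multiply to at most $\omega(x-z)$.
Since $W\ell$ is small, the absolute values of all terms of order $j$ sum to at most
\begin{equation}
j!\,(CW)^{j+1}\quad(z\text{ summed}),\qquad j!\,(CW)^{j+2}\,\frac{\omega(x-z)}{\br{x-z}^{3}}\quad(z\ne x\text{ fixed}).
\label{eq:order}
\end{equation}
The second case requires $j\ge2$.

\textit{Summation.}
Stop at $j=\lceil\ell\rceil$. Up to this order the bounds (\ref{eq:order}) decrease geometrically, and the remainder is at most $(CW\ell)^\ell\le L^{-N}$.
The resolvent identity fails for $\hat G$ only if one of its two configurations is not good. This has probability at most $2L^{-N}$, and the discrepancy is then at most $Kw$.
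By Eq.~(\ref{eq:order}), these errors total $O(L^{2-N})$ after the sum over $u$.
The terms $\E F$ define a kernel $\Sigma(x,z)$ with $\E[VG_Z]\doteq\Sigma\bar G_Z$.
Both $\E[VG_Z]$ and $\bar G_Z$ are translation invariant, so we may average $\Sigma$ over translations.
The term of order zero vanishes, and Eq.~(\ref{eq:dyson}) follows.

At zero momentum, Eq.~(\ref{eq:dyson}) gives $\sum_x\Sigma(x)\doteq s(Z)$.
A lattice rotation by $\pi/2$, combined with the matching spin rotation about the $z$ axis, preserves $H_c$ and the law of $V$. Hence $s(Z)$ is diagonal. The relation $G_{Z^\dagger}=G_Z^\dagger$ gives $s(Z^\dagger)=s(Z)^\dagger$.

Finally, on configurations that are good for both pairs, $|(G_Z-G_{Z'})(x,y)|\le C\ell|Z-Z'|$.
Change one edge at a time from $Z$ to $Z'$, and take it as $e_0$.
Order $j$ then contributes at most $j!(CW)^{j+1}\ell|Z-Z'|$ to $s(Z)-s(Z')$. This proves Eq.~(\ref{eq:lip}). $\square$

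\medskip
For later use, the orders $j\ge2$ contribute only $O(W^2|Z-Z'|)$ to this difference, and the term of order one in $s(Z)$ is the average over $x$ of
\begin{equation}
-\tfrac12\E\big[(V_x-V_x')\,\hat G(V^{<x})(x,x)\,(V_x-V_x')\big].
\label{eq:born}
\end{equation}
If $\hat G(x,x)$ is replaced by a deterministic matrix $X$, this becomes $-\cT[X]$.

\section*{III. Green function down to the freeze-out scale}

\textbf{Lemma 2.} \textit{There is a real diagonal matrix $Z_*=O(W^2)$ such that, for all $Y\in\mathcal D$, the function $G=G_{Z_*+Y}$ satisfies}
\begin{gather}
\|(G-G^0)(x,y)\|_{L^p}\le C\epsilon\,w(x-y),\qquad
\|(G-G^0+G^0VG^0)(x,y)\|_{L^p}\le C\epsilon^2w(x-y),
\label{eq:moments}\\
\Big|\bar G(k)-\big(H_c(k)+Y-I\,\cT[m\sigma+i\eta]\big)^{-1}\Big|\le\frac{CW\epsilon\,(r/\lambda)}{r+|k|}.
\label{eq:mean}
\end{gather}
\textit{Here $L^p$ refers to the disorder average, and $p\ge2$ is fixed.}

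\medskip
\textit{Proof. Improving a bound.}
Suppose that $Y\in\mathcal D$, that $(Z,r)$ is regular, and that
\begin{equation}
|Z+s(Z)-Y|\le3\vartheta r .
\label{eq:tuned}
\end{equation}
Lemma 1 gives $\bar G_Z-G^0\doteq-G^0[(Z+s-Y)+(\Sigma-s)]\bar G_Z$.
Up to a negligible error, the kernel of $G^0(\Sigma-s)$ is $\sum_u[G^0(x-u)-G^0(x)]\Sigma(u)$.
It is at most $CW^4\ell\,w(x)/\br x$, by the gradient bound in Eq.~(\ref{eq:G0}) for $|u|\le|x|/2$ and the size bound for the other $u$.
Regularity gives $|\bar G_Z|\le2Kw$, so Eq.~(\ref{eq:conv}) yields
\begin{equation}
|\bar G_Z-G^0|\le C(\vartheta+W^4\ell^2)w\le C\epsilon^2w .
\label{eq:meanrough}
\end{equation}
In particular $|\bar G_Z|\le Kw/4$.

For two $K$-good configurations, the resolvent identity shows that the values of $G_Z(x,y)/w(x-y)$ differ by at most $\sum c_u$. The sum runs over the sites where the configurations differ, and
\[
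c_u=2WK^2\,\frac{w(x-u)w(u-y)}{w(x-y)},\qquad \sum_uc_u^2\le C\epsilon^2 .
\]
Extend each real component of this function to all configurations, with the same Lipschitz bound and with values in $[-K,K]$, as in Ref.~\cite{Combes}. Its mean changes negligibly.
McDiarmid's inequality \cite{McD} bounds the probability of a deviation $b$ from the mean by $2\exp(-2b^2/\sum c_u^2)$.
Hence the probability of being $K$-good but not $K/2$-good is at most $CL^4e^{-1/(C\epsilon^2)}$. This is below $L^{-2N}$, because $\epsilon^{-2}=\ell/(W\ell)^2$.

\textit{Moving the parameters.}
By a Neumann series and Eq.~(\ref{eq:conv}), there is a constant $c_1>0$ such that a configuration that is $K/2$-good for $(Z,r)$ is $K$-good for $(Z',r')$ whenever $|Z-Z'|+|r-r'|\le c_1r$.
At $Z=Y=-i$, every configuration is $K/2$-good, by the Neumann series in $V$.
Regularity therefore propagates from this point along any chain of $O(\ell)$ such steps, provided that Eq.~(\ref{eq:tuned}) holds at each point reached. Each step adds at most $L^{-2N}$ to the failure probability.

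\textit{Choice of $Z_*$.}
Take $1=\eta_0\ge\eta_1\ge\dots\ge\eta_{j_*-1}=\eta_{j_*}=\lambda$, with successive ratios sufficiently close to one and $j_*=O(\ell)$. Define
\[
Z_j=X_j-i\eta_j,\qquad X_0=0,\qquad X_{j+1}=-\operatorname{Re}s(Z_j).
\]
We claim that $(Z_j,\eta_j)$ is regular and $|X_{j+1}-X_j|\le\vartheta\eta_j$. This holds for $j=0$.
If it holds for $j$, then Eq.~(\ref{eq:lip}) applied to $Z_j$ and $Z_j^\dagger$ bounds $\operatorname{Im}s(Z_j)$ and gives Eq.~(\ref{eq:tuned}) with $Y=-i\eta_j$.
So the next pair is regular. Equation~(\ref{eq:lip}) applied to $Z_j$ and $Z_{j+1}$ completes the induction.

Set $Z_*=X_{j_*}$. The last step does not change $\eta$, so $|Z_*+\operatorname{Re}s(Z_*-i\lambda)|\le C\vartheta^2\lambda$.
Whenever $(Z_*+Y,r)$ is regular, it follows that
\begin{equation}
Z_*+s(Z_*+Y)=\frac12\sum_\pm\big[s(Z_*+Y)-s(Z_*\pm i\lambda)\big]+O(\vartheta^2\lambda).
\label{eq:sub}
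\end{equation}
Together with Eq.~(\ref{eq:lip}), this implies Eq.~(\ref{eq:tuned}).
Every $Y\in\mathcal D$ is reached from $\pm i\lambda$ in $O(\ell)$ steps, by changing first $\eta$ and then $m$. All these pairs are therefore regular and obey Eq.~(\ref{eq:meanrough}).

\textit{Moments.}
Regularity and $\|G\|\le2/\lambda$ give $\|G(x,y)\|_{L^p}\le Cw(x-y)$.
Burkholder's martingale inequality \cite{Burk} implies
\[
\|F-\E F\|_{L^p}^2\le C_p\sum_u\|F-F^u\|_{L^p}^2 .
\]
For $F=G(x,y)$ we have $\|F-F^u\|_{L^p}\le CWw(x-u)w(u-y)$. With Eqs.~(\ref{eq:conv}) and (\ref{eq:meanrough}), this proves the first bound in Eq.~(\ref{eq:moments}).
For $F=(G+G^0VG^0)(x,y)$, the difference $F-F^u$ is an entry of $G(V_u'-V_u)G^u-G^0(V_u'-V_u)G^0$. It is smaller by a factor $\epsilon$, by the first bound with exponent $2p$. This proves the second.

\textit{The mean.}
In Eq.~(\ref{eq:sub}) we keep only the term (\ref{eq:born}), at a cost $O(W^2r)$.
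For $Y'=\pm i\lambda$, write the difference of Green functions as $G_{Z_*+Y}(Y'-Y)G_{Z_*+Y'}$.
Replacing both factors by their clean values costs $O(W^2\epsilon\ell r)=O(W\epsilon r)$, by Eq.~(\ref{eq:moments}).
The clean on-site value is
\[
L^{-2}\sum_kG^0_Y(k)(Y'-Y)G^0_{Y'}(k)=\sigma_x(Y'-Y)\sigma_x\,\frac{\ln(1/r)}{2\pi v^2}+O(r).
\]
Here momenta $|k|\le r$ contribute $O(r)$. For $|k|>r$ we used $G^0=H_c^{-1}+O(r/|k|^2)$, and $H_c^{-1}XH_c^{-1}=\sigma_xX\sigma_x/(v|k|)^2+O(|X|/|k|)$ for diagonal $X$.
Thus
\[
Z_*+s(Z_*+Y)=-I\,\cT[m\sigma+i\eta]+O\big(W\epsilon r+W^2r\ln(r/\lambda)\big).
\]
By Eq.~(\ref{eq:dyson}), the Fourier transform of $\Sigma$ differs from its value at $k=0$ by $O(W^4\ell|k|)$. Inverting that equation gives Eq.~(\ref{eq:mean}). $\square$

\section*{IV. Effective clean Hamiltonian}

Up to a multiple of the identity, the physical Hamiltonian is $H(m)=H_c+V+Z_*+m\sigma$. The mass $m$ increases at the rate $\kappa$ and differs from $(\delta-\delta_c)/2$ by $O(W^2)$.
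Define the translation-invariant Hamiltonian
\begin{equation}
H_e(m)=B^{-1/2}\big[H_c+m(\sigma-I\,\cT[\sigma])\big]B^{-1/2},\qquad B=1+I\,\cT[1],
\label{eq:He}
\end{equation}
and let $G_e=(H_e-i\eta)^{-1}$.

In Secs.~IV--VI we measure energies and momenta in units of $\lambda$ and times in units of $1/\lambda$, so that $m=t$ on the ramp. Put
\[
\cV=V/\lambda,\qquad\theta=|m|+|\eta|\ge1,\qquad \tr X=(\lambda L)^{-2}\,\E\Tr X,\qquad\|X\|_p=(\tr|X|^p)^{1/p}.
\]
These norms obey H\"older's inequality, and $\|\E X\|_p\le\|X\|_p$.

\medskip
\textbf{Lemma 3.} \textit{Let $a=W\ell^{1/3}$. There is a random unitary $e^S$, independent of $m$ and $\eta$, such that $G'=e^{-S}Ge^S$ and $\Delta G=G'-G_e$ satisfy}
\begin{equation}
\|\partial_m^jG'\|_p+\|\partial_m^jG_e\|_p\le C\theta^{-1/2},\qquad\|\partial_m^j\Delta G\|_p\le Ca\theta,\qquad\|\partial_m^j\,\E\Delta G\|_p\le Ca^2\theta
\label{eq:hyp}
\end{equation}
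\textit{for fixed $p\ge4$ and $j\ge0$, all $m$ on the ramp, and $1\le|\eta|\le1/\lambda$.}

\medskip
\textit{Proof.}
We treat $j=0$ on all of $\mathcal D$. The derivatives then follow from Cauchy's formula on circles of radius $1/2$.
Write $X\prec b$ if $\|X\|_p\le Cb\,\ell^\zeta\theta$ for any given $p\ge4$ and $\zeta>0$. Only finitely many pairs $(p,\zeta)$ are needed in the end.

In the original units, a bound $\|X(x,y)\|_{L^p}\le b\,w(x-y)$ with even $p\ge4$ implies
\[
L^{-2}\,\E\Tr|X|^p\le2b^pw^{*p}(0)\le2b^p\|w\|_{4/3}^4\|w\|_1^{p-4}\le Cb^pr^{2-p},
\]
by Young's inequality for the sequence $w$. Other $p$ follow by interpolation.
In the new units, Lemma 2 therefore gives $\|G\|_p\le C\theta^{2/p-1}$ and
\begin{equation}
G-G^0\prec\epsilon,\qquad G-G^0+G^0\cV G^0\prec\epsilon^2,\qquad G_e-\bar G-\tfrac12I\{\cT[1],G^0\}\prec W\epsilon .
\label{eq:input}
\end{equation}
The last relation holds because the inverse matrix in Eq.~(\ref{eq:mean}) is $B^{-1/2}G_eB^{-1/2}$.
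Also $G_e-G^0\prec\epsilon^2$ and $|G_e(k)|\le C/(\theta+|k|)$. The first bound in Eq.~(\ref{eq:hyp}) follows.

For deterministic Fourier multipliers $f$ and $f'$, with $[f]=(\lambda L)^{-2}\sum_kf(k)$, we have
\begin{equation}
\E\,\cV f\cV=\cT\big[[f]\big],\qquad\|f\cV f'\|_p\le C_pW\big(\|f\|_2\|f'\|_p+\|f\|_p\|f'\|_2\big).
\label{eq:khin}
\end{equation}
The inequality follows from symmetrization and the noncommutative Khintchine inequality \cite{LP}. For independent centered $X_u$, these bound $\|\sum X_u\|_p$ by $C_p$ times the sum of the $p$-norms of $(\sum X_uX_u^\dagger)^{1/2}$ and $(\sum X_u^\dagger X_u)^{1/2}$. For $X_u=f\cV_uf'$ one has $\sum X_uX_u^\dagger\le W^2\|f'\|_2^2ff^\dagger$, and similarly for the other order.

We use a rotation of Schrieffer-Wolff type \cite{SW}. Let $\Pi$ project on $|k|\le\ell$, and set
\[
h=(1-\Pi)H_c^{-1},\qquad S=\Pi\cV h-h\cV\Pi,\qquad G^<=\Pi G^0,\qquad G^>=G^0-G^< .
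\]
Direct integration gives $\|\Pi\|_p\le C\ell^{2/p}$ for $p\ge2$ and, for $p\ge4$,
\[
\|G^<\|_2\le C\sqrt{\ln\ell},\qquad\|G^<\|_p\le C,\qquad\|h\|_2+\|G^>\|_2\le C\sqrt\ell,\qquad\|h\|_p+\|G^>\|_p\le C\ell^{2/p-1}.
\]
The multipliers $G^>-h$, $hG^0$ and $G^0h$ vanish for $|k|\le\ell$ and are bounded by $C\theta/|k|^2$.
Equation~(\ref{eq:khin}) gives $\|S\|_q\le C\epsilon\ell^{2/q}$. By H\"older's inequality with large $q$, multiplication by $S$ thus adds a factor $\epsilon$ to any bound $\prec$.

Taylor's formula for $e^{-S}Ge^S$ and Eq.~(\ref{eq:input}) give, up to a term $\prec\epsilon^2$,
\begin{align*}
G'-G^0&=-G^0\cV G^0-[S,G^0]\\
&=-G^<\cV G^<-G^>\cV G^>-(G^>-h)\cV G^<-G^<\cV(G^>-h)-\Pi\cV hG^0-G^0h\cV\Pi .
\end{align*}
Each of the six terms is $\prec W$, by Eq.~(\ref{eq:khin}). Hence $G'-G^0\prec W$ and $\Delta G\prec W$.

Now expand $G=e^SG'e^{-S}$ to second order in $S$, and replace $G'$ by $G^0$ inside the commutators. The error is $\prec W\epsilon+\epsilon^3\le2W\epsilon$. Since $\E S=0$,
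\[
\bar G-\E G'-\tfrac12\{\E S^2,G^0\}+\E\,SG^0S\prec W\epsilon .
\]
By Eq.~(\ref{eq:khin}),
\[
\E S^2=-\Pi\,\cT\big[[h^2]\big]-h\,\cT\big[[\Pi]\big]h,\qquad
\E\,SG^0S=-\Pi\,\cT\big[[hG^0h]\big]-h\,\cT\big[[G^<]\big]h .
\]
Here $[h^2]=I+O(\ln\ell)$, $[\Pi]=O(\ell^2)$, $[hG^0h]=O(1/\ell)$ and $[G^<]=O(\ell)$.
Thus $\E\,SG^0S\prec W^2$, and $\E S^2+I\Pi\,\cT[1]$ is a multiplier bounded by $CW^2\ln\ell$.
In the anticommutator, $\Pi$ may be replaced by $1$, because $IW^2G^>\prec W\epsilon$.
We obtain $\E G'-\bar G-\frac12I\{\cT[1],G^0\}\prec W\epsilon$, and Eq.~(\ref{eq:input}) gives $\E\Delta G\prec W\epsilon$.
Taking $\zeta=1/6$ proves the lemma. $\square$

\section*{V. Excitation density from the Green function}

In this section $H(t)$ stands for either $e^{-S}H(t)e^S$ or $H_e(t)$. We write $\Gamma=\partial_tH$, which is constant and bounded, and $G(\eta)=(H-i\eta)^{-1}$.
The first choice has the same excitation density as the physical system, because $S$ does not depend on time.
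Call an operator $\partial_t^jG(\eta)$ a \emph{letter}, and fix $J=100$.

\medskip
\textbf{Lemma 4.} \textit{The excitation density $n$ of either ramp satisfies $\sqrt{2n}/\lambda=\sqrt\Phi+O(\lambda)$, where}
\begin{equation}
\Phi=\iint dt\,dt'\,\tr\big[D(t)^\dagger U(t,t')D(t')U(t,t')^\dagger\big].
\label{eq:Phi}
\end{equation}
\textit{The operator $D(t)$ is a finite linear combination, with universal coefficients, of products of at least $J+1$ letters. In each product the frequencies either lie in $\{\pm1,\dots,\pm J\}$, or are all equal and integrated over $\mu\le|\eta|\le1/\lambda$ for some $\mu\in\{1,\dots,J\}$.}

\medskip
\textit{Proof.}
We construct a version of the superadiabatic projector \cite{super} that needs no gap during the ramp.
Consider the maps $\mathcal AR=iG\,\partial_tR$ and $\mathcal BR=-(\partial_\eta R)\Gamma G$.
From $\partial_tG=-G\Gamma G$ and $\partial_\eta G=iG^2$ one finds
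\[
\mathcal AG=\mathcal BG,\qquad(\mathcal{AB}-\mathcal{BA})R=iG\,[(\mathcal A-\mathcal B)R]\,\Gamma G .
\]
By induction, $R_j=\mathcal A^jG$ satisfies $R_{j+1}=\mathcal AR_j=\mathcal BR_j$.
Hence $[H,R_{j+1}]=i\partial_tR_j+(\partial_\eta R_j)\Gamma$.
With $\cL=\partial_t+i[H,\cdot\,]$ and $R=\sum_{j=0}^JR_j$, this gives
\[
\cL R=\partial_tR_J+i\sum_{j<J}(\partial_\eta R_j)\Gamma .
\]

Choose numbers $d_1,\dots,d_J$ with sum one such that $\sum_\mu d_\mu[F(\mu)-F(-\mu)]$ is proportional to the divided difference of $F$ on the nodes $\pm1,\dots,\pm J$.
Explicitly, $d_\mu\propto[\mu\prod_{\nu\ne\mu}(\mu^2-\nu^2)]^{-1}$. The sum of these expressions is a divided difference of $x^{-1/2}$, so it is nonzero and can be normalized.
Taking $F(\eta)=\eta$ shows that $\sum_\mu\mu d_\mu=0$.
Define, with a symmetric limit at infinity,
\[
\tilde P=\frac12-\frac1{2\pi}\sum_\mu d_\mu\int_{|\eta|>\mu}R\,d\eta .
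\]
At the two ends of the ramp, $\|G\|\le C/(\lambda^{-1}+|\eta|)$ and the band projector is $P=\frac12-\frac1{2\pi}\int G\,d\eta$.
The terms $R_j$ with $j\ge1$ contribute $O(\lambda^2)$ there, and $G=H^{-1}+O(\lambda^2)$ for $|\eta|\le J$.
Since $\sum_\mu\mu d_\mu=0$, we get $\|\tilde P-P\|\le C\lambda^2$ at both ends.
At all times,
\begin{equation}
\cL\tilde P=-\frac1{2\pi}\sum_\mu d_\mu\int_{|\eta|>\mu}\partial_tR_J\,d\eta+\frac i{2\pi}\sum_{j<J}\sum_\mu d_\mu\big[R_j(\mu)-R_j(-\mu)\big]\Gamma .
\label{eq:LP}
\end{equation}
The operator $\partial_tR_J$ is a sum of products of $J+1$ letters. Its integral over $|\eta|>1/\lambda$ has norm $O(\lambda^{2J+1})$ and can be dropped.

The second part of Eq.~(\ref{eq:LP}) consists of divided differences of order $2J-1$.
By the Leibniz rule and the resolvent identity, it is a combination of products $\Xi=G_1X\Gamma$. Here $G_1$ is a resolvent, $X$ begins and ends with a resolvent, and $\Xi$ contains at least $2J-1$ adjacent pairs of resolvents with no $\Gamma$ between them.
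The identity
\[
\Xi-i\cL(\Xi G_1)=X\Gamma G_1-i\partial_t(\Xi G_1)
\]
lets us replace $\Xi$ by the right side, if we subtract the corresponding multiple of $i\Xi G_1$ from $\tilde P$. This does not affect the endpoint estimate.
Every $\Gamma$ now stands between two resolvents.
Next substitute $G(\eta)=G(1)+bG(1)^2+b^2G(1)G(\eta)G(1)$, with $b=i(\eta-1)$, so that the neighbors of every $\Gamma$ are $G(1)$.
Each maximal string $G\Gamma G\cdots\Gamma G$ is then a multiple of a letter, and each product has at least $2J-1$ letters. This defines $D$.

Finally, $\partial_t(U^\dagger\tilde PU)=U^\dagger(\cL\tilde P)U$.
The projectors $P_i$ and $P_f$ both have rank $L^2$, so $2n/\lambda^2=\|U^\dagger P_fU-P_i\|_2^2$.
Integrating over the ramp and using $\|X\|_2\le C\lambda^{-1}\sup\|X\|$ for the errors proves the lemma. $\square$

\section*{VI. Comparison of the two quenches}

We use the subscript $e$ for the effective ramp, and $\Delta$ for the difference between the rotated disordered ramp and the effective one.

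\medskip
\textbf{Lemma 5.} $|\Phi-\Phi_e|\le Ca^2$.

\medskip
\textit{Proof.}
Consider a product of $s\ge101$ letters. Apply H\"older's inequality with exponent $2s$ for each letter, and use Eq.~(\ref{eq:hyp}).
Telescoping once bounds the difference of the two products by $Ca\theta^{1-(s-1)/2}$.
Telescoping twice writes it as terms with two differences, plus terms with one difference and otherwise deterministic factors. Its mean is therefore at most $Ca^2\theta^{2-(s-2)/2}$.
With the scalar multiplier $Q=(1+|k|^2)^{-1}$, and after any integration over $\eta$, we have
\begin{equation}
\|\Delta D\|_2\le Ca\br t^{-40},\qquad\|\E\Delta D\|_2\le Ca^2\br t^{-40},\qquad|D_e(t,k)|\le C\br t^{-40}Q^3 .
\label{eq:D}
\end{equation}
The last bound uses $|G_e(k)|\le C/(\theta+|k|)$. Note also that $\|Q\|_p\le C_p$ for every $p>1$.

To compare the propagators, put $\Lambda=H_e-i$ and evaluate $\Delta G$ at $\eta=1$, so that $G'\Lambda=1+\Delta G\,\Lambda$.
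Differentiating $U(t,s)\,G'\Lambda\,U_e(s,t')$ with respect to $s$ gives
\begin{equation}
\Delta U(t,t')=(\Delta G\,\Lambda)(t)\,U_e(t,t')-U(t,t')\,(\Delta G\,\Lambda)(t')-\int_{t'}^tU(t,s)\big[\partial_s(\Delta G\,\Lambda)-i\Delta G\,\Lambda^2\big]U_e(s,t')\,ds .
\label{eq:duhamel}
\end{equation}
Let $T=\br t+\br{t'}$. The multiplier $Q$ commutes with $U_e$ and $\Lambda$, and $|\Lambda|\le C(T+|k|)$. Equation~(\ref{eq:hyp}) therefore gives
\begin{equation}
\|\Delta U\,Q\|_4+\|Q\,\Delta U\|_4\le CaT^4 ,
\label{eq:U1}
\end{equation}
where the second term is bounded by taking adjoints and exchanging $t$ and $t'$.

Now multiply Eq.~(\ref{eq:duhamel}) by $Q$ on both sides and replace $QU$ by $QU_e$.
By Eqs.~(\ref{eq:hyp}) and (\ref{eq:U1}), the error has $2$-norm at most $Ca^2T^8$.
What remains is linear in $\Delta G$ and $\partial_s\Delta G$, with deterministic coefficients, so its mean has $4$-norm at most $Ca^2T^4$.
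Pairing these two parts with $\|Q\|_2$ and $\|Q\|_{4/3}$, we find
\begin{equation}
|\tr(f\,\Delta U)|\le Ca^2T^8\qquad\text{for every deterministic multiplier with }|f|\le Q^3 .
\label{eq:U2}
\end{equation}

Insert $D=D_e+\Delta D$ into Eq.~(\ref{eq:Phi}). There are three kinds of terms.
\begin{itemize}
\item The term with two factors $\Delta D$ is bounded by the product of their $2$-norms.
\item In a term with one factor $\Delta D$, replace $U$ by $U_e$. The error is of order $a^2$, by Eqs.~(\ref{eq:D}) and (\ref{eq:U1}). The remaining expression involves only $\E\Delta D$.
\item In the term with no $\Delta D$, insert $U=U_e+\Delta U$. The zeroth order gives $\Phi_e$. The linear terms are bounded by Eq.~(\ref{eq:U2}), and the quadratic term by Eq.~(\ref{eq:U1}).
\end{itemize}
Each error is at most $Ca^2T^8\br t^{-40}\br{t'}^{-40}$, which is integrable. $\square$

\section*{VII. Landau-Zener evaluation}

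We return to the original units. At each momentum, Eq.~(\ref{eq:He}) equals a scalar plus
\[
b_x(k)\sigma_x+b_y(k)\sigma_y+[\gamma m+b_z(k)]\sigma_z ,
\]
where $b_z=O(|k|^2)$ and
\[
b_x^2+b_y^2=\frac{v^2(\sin^2k_x+\sin^2k_y)}{\det B},\qquad\gamma=\tfrac12\Tr\big[\sigma B^{-1}(\sigma-I\,\cT[\sigma])\big].
\]
Outside a small fixed disk around $k=0$ the gap stays open, and the transition amplitude is $O(\kappa)$ by the adiabatic theorem \cite{Kato}.
Inside the disk, the crossing lies at a fixed distance from both ends of the ramp. Extending the ramp to all real times then changes the amplitude by $O(\kappa)$, because the gap grows linearly on the added intervals.
The LZ formula \cite{Zener} gives the modulus of the amplitude as $\exp[-\pi(b_x^2+b_y^2)/(2\gamma\kappa)]+O(\kappa)$.
Squaring and summing over momenta, whose spacing is $O(\kappa^2)$, we obtain
\begin{equation}
n_e=\frac{\kappa\,\gamma\det B}{4\pi^2v^2}+O(\kappa^2)=\frac A\tau\,\gamma\det B+O(\tau^{-2}).
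\label{eq:ne}
\end{equation}

Let $s_\uparrow=\E V_{\uparrow\uparrow}^2$, $s_\downarrow=\E V_{\downarrow\downarrow}^2$ and $\beta=\E|V_{\uparrow\downarrow}|^2$. Then
\[
\cT[1]=\operatorname{diag}(s_\uparrow+\beta,\ s_\downarrow+\beta),\qquad\cT[\sigma]=\operatorname{diag}(s_\uparrow-\beta,\ \beta-s_\downarrow).
\]
Up to errors $O(\epsilon^4)=O(W^2)$, this gives
\[
\gamma=1-I(s_\uparrow+s_\downarrow),\qquad\det B=1+I(s_\uparrow+s_\downarrow+2\beta),
\]
which is Eq.~(\ref{eq:ren}). Consequently
\[
\gamma\det B=1+2I\beta+O(W^2)=1+g\ln\tau+O(W^2).
\]
By Eq.~(\ref{eq:ne}) and Lemma 4, $\Phi_e$ is bounded. Lemmas 4 and 5 then give $|n_{\rm exc}-n_e|\le C\kappa(a^2+\lambda)$.
Since $a^2=W^2\ell^{2/3}$, this proves Eq.~(\ref{eq:main}). $\square$

\begin{thebibliography}{99}
\bibitem{KZ} T. W. B. Kibble, J. Phys. A \textbf{9}, 1387 (1976); W. H. Zurek, Nature \textbf{317}, 505 (1985).
\bibitem{Yuan} H. Yuan, C.-R. Yi, J.-Y. Guo, X.-C. Cheng, R.-H. Jiao, J. Zhang, S. Chen, and J.-W. Pan, arXiv:2507.18349.
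\bibitem{clean} B. Damski, Phys. Rev. Lett. \textbf{95}, 035701 (2005); A. Dutta, R. R. P. Singh, and U. Divakaran, EPL \textbf{89}, 67001 (2010); L. Ul\v{c}akar, J. Mravlje, A. Ram\v{s}ak, and T. Rejec, Phys. Rev. B \textbf{97}, 195127 (2018); S.-F. Liou and K. Yang, Phys. Rev. B \textbf{97}, 235144 (2018).
\bibitem{UMR} L. Ul\v{c}akar, J. Mravlje, and T. Rejec, Phys. Rev. Lett. \textbf{125}, 216601 (2020).
\bibitem{DuLiu} S. Du and Z. Liu, arXiv:2502.13579.
\bibitem{strong} L. Ul\v{c}akar, J. Mravlje, G. Lemut, and T. Rejec, arXiv:2606.03426.
\bibitem{LFSG} A. W. W. Ludwig, M. P. A. Fisher, R. Shankar, and G. Grinstein, Phys. Rev. B \textbf{50}, 7526 (1994).
\bibitem{Groth} C. W. Groth, M. Wimmer, A. R. Akhmerov, J. Tworzyd{\l}o, and C. W. J. Beenakker, Phys. Rev. Lett. \textbf{103}, 196805 (2009).
\bibitem{Bourgain} J. Bourgain, J. Stat. Phys. \textbf{172}, 314 (2018); J. Kim and M. Lemm, arXiv:1804.10260; M. Duerinckx, M. Lemm, and F. Pagano, arXiv:2406.09909.
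\bibitem{BDH} A. Black, R. Drogin, and F. Hern\'andez, arXiv:2506.06468.
\bibitem{Chatterjee} S. Chatterjee, Ann. Probab. \textbf{36}, 1584 (2008).
\bibitem{trees} W. T. Tutte, J. London Math. Soc. \textbf{36}, 221 (1961); C. St. J. A. Nash-Williams, \textit{ibid.} \textbf{36}, 445 (1961).
\bibitem{Combes} R. Combes, arXiv:1511.05240.
\bibitem{McD} C. McDiarmid, in \textit{Surveys in Combinatorics, 1989} (Cambridge University Press, 1989), p.~148.
\bibitem{Burk} D. L. Burkholder, Ann. Probab. \textbf{1}, 19 (1973).
\bibitem{LP} F. Lust-Piquard, C. R. Acad. Sci. Paris S\'er. I \textbf{303}, 289 (1986).
\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Phys. Rev. \textbf{149}, 491 (1966).
\bibitem{super} M. V. Berry, Proc. R. Soc. A \textbf{429}, 61 (1990); G. Nenciu, Commun. Math. Phys. \textbf{152}, 479 (1993).
\bibitem{Kato} T. Kato, J. Phys. Soc. Jpn. \textbf{5}, 435 (1950).
\bibitem{Zener} C. Zener, Proc. R. Soc. A \textbf{137}, 696 (1932).
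\end{thebibliography}

\end{document}
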